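\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cs}{\mathrm{Cu}^\sim}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sq}{\sqsubseteq}
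\newcommand{\CA}{$C^*$-algebra}

\title{Lifting morphisms of augmented Cuntz semigroups\\ from one-dimensional NCCW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a one-dimensional noncommutative CW complex and let $\lambda:\Cs(C)\to\Cs(A)$ be a morphism of augmented Cuntz semigroups. We show that $\lambda$ is a limit of morphisms induced by homomorphisms when $K_1(C)=\{0\}$ and $A$ is any stably finite \CA. The same holds when $A$ has stable rank one and every subcomplex of $C$ has torsion free $K_1$-group. In both results the condition on $C$ is necessary. If $A$ is separable, simple and of stable rank one, then $\lambda$ is induced by a single homomorphism, with no condition on $C$ and no comparison assumption on $A$.
\end{abstract}

\section{Introduction}

Existence theorems, which produce homomorphisms from maps between invariants, are one half of every classification argument in the Elliott program. A widely used one is due to Robert \cite{Ro}. If $C$ is a one-dimensional noncommutative CW (NCCW) complex with $K_1(C)=\{0\}$ and $A$ has stable rank one, then every scale preserving morphism $\lambda:\Cs(C)\to\Cs(A)$ is induced by a homomorphism, which is unique up to approximate unitary equivalence.

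Lin \cite[Theorem 7.3 and Corollary 7.4]{L1} obtained an approximate form of the existence statement without assuming stable rank one. He requires that $K_1(C)=\{0\}$, that $\lambda$ be strictly positive, and that $A$ be separable, simple and stably projectionless, with continuous scale and with the regularity properties of an exact $\mathcal Z$-stable algebra. The conclusion is that $\lambda=\lim_k\Cs(\phi_k)$ for a sequence of homomorphisms $\phi_k$. These target algebras were later shown to have stable rank one (\cite{FLL}, \cite{L2}), so Robert's theorem now covers them.

Several results go beyond Robert's hypotheses for commutative domains. Robert and Santiago \cite{RS1}, for $C_0((0,1])$, and Ciuperca, Elliott and Santiago \cite{CES}, for trees, constructed approximate lifts into arbitrary \CA s, with respect to a pseudometric on morphisms of Cuntz semigroups. Cantier \cite{Ca} treated $C(\T)$ with AF targets. An, Elliott and Liu \cite{AEL} treated compact subsets of the plane, with simple targets of real rank zero, stable rank one and strict comparison. For suitable simple $\mathcal Z$-stable targets there are also existence theorems in terms of $K$-theory and traces (see \cite{LN}, for example).

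One would like to remove all hypotheses from Lin's theorem. We determine how far this is possible. Let $C$ be a one-dimensional NCCW complex and let $\lambda:\Cs(C)\to\Cs(A)$ be any morphism. We prove the following (Theorem \ref{Tmain}).
\begin{enumerate}
\item[(1)] If $K_1(C)=\{0\}$, then $\lambda$ lifts approximately for \emph{every} stably finite \CA\ $A$.
\item[(2)] If every subcomplex of $C$ has torsion free $K_1$-group, then $\lambda$ lifts approximately for every $A$ of stable rank one. This applies to $C(X)$ for every finite graph $X$.
\item[(3)] If $A$ is separable, simple and of stable rank one, then $\lambda$ lifts \emph{exactly}, for \emph{every} $C$.
\end{enumerate}
The conditions on $C$ in (1) and (2) are necessary, and in (2) one cannot ask for exact lifts unless $K_1(C)=\{0\}$ (Theorem \ref{Tsharp}). The counterexamples have targets $C(X,Q)$, where $Q$ is a UHF algebra and $X$ is a compact subset of the plane. Stable finiteness cannot be dropped even for $C=\C$ (Example \ref{Einf}). We do not treat uniqueness or inductive limit domains. We also leave open the case of $K_1(C)\ne\{0\}$ and simple targets of higher stable rank.

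The proofs do not use the reduction to $C_0((0,1])$ on which \cite{Ro} and \cite{L1} are based. We regard $\lambda$ as a measure on the edges of $C$ and look for a distribution function, which we call a primitive. A homomorphism can be written down directly from a primitive. Finding a primitive means solving a system of linear inequalities in $\Cs(A)$. For (2) we adapt Fourier--Motzkin elimination for Tutte's regular chain groups \cite{Tu}, with Hoffman's circulation theorem \cite{Ho} as the model. The main analytic tool, Proposition \ref{Pthin}, is a version in the Cuntz order, for non-simple algebras, of Fu's theorem \cite{Fu1} that simple algebras of stable rank one have tracial approximate oscillation zero. For (3) we use a variant of the elements with thin boundary of Thiel and Vilalta \cite{TV}. Their divisibility is close to results of \cite{TV}, and to Fu's recent theorem \cite{Fu2} that simple non-elementary algebras of stable rank one have almost divisible Cuntz semigroups.

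Section 2 fixes notation and collects known facts. In Section 3 we construct homomorphisms from primitives. Section 4 contains the perturbation result. Primitives are constructed in Sections 5 and 6, and the counterexamples in Section 7. The main theorems are in Section 8.

\section{Basics}

\begin{NN}\label{facts}
We write $\tilde A$ for $A$ with a new unit adjoined, and call $A$ stably finite if $\tilde A$ is. We use the augmented Cuntz semigroup of \cite{RS2}, which agrees with that of \cite{Ro} for algebras of finite stable rank. If $B$ is unital, $\Cs(B)$ consists of the differences $[b]-n[1]$ with $b\in(B\otimes\K)_+$. Here $[a]\le[b]$ means that for each $\ep>0$ there is $k$ with $(a-\ep)_+\oplus1_k\precsim b\oplus1_k$. In general, $\Cs(A)$ is the set of elements of $\Cs(\tilde A)$ of rank zero in the quotient $\C$. A \emph{morphism} preserves $0$, addition, order, suprema of increasing sequences and the relation $\ll$. We use the following facts.

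(F1) $\Cs(A)$ is a Cu-semigroup in which $0\ll0$, and $\Cu(A)$ maps onto its positive part. If $x+z\ll y+z$, then $x\le y$. If $x'\ll x$, there is $z$ with
\[
x'+z\le0\le x+z
\]
(see \cite[Section 4]{RS2}). Conversely, these inequalities imply $x'\ll x$: choose $x''\ll x$ with $0\le x''+z$, and then $x'\le x'+z+x''\le x''$. So the compact elements are the invertible ones, and order preserving monoid homomorphisms automatically preserve $\ll$.

(F2) Let $B$ be unital, let $x'\ll x$ and $y$ be in $\Cu(B)$, and suppose $x\le y$ in $\Cs(B)$. Then there is $z\in\Cu(B)$ with $x'\ll z$ such that $z=y$ in $\Cs(B)$ \cite[Section 3]{RS2}.

(F3) Let $B$ be unital and stably finite. Then $[b]$ is compact in $\Cu(B)$ exactly when $0$ is isolated in the spectrum of $b$ \cite{BC}. Hence every compact element of $\Cs(B)$ has the form $[q]-m[1]$ with $q$ a projection. Indeed, if $[b]=[(b-\ep)_+]$ in $\Cs(B)$, then $(b-\ep/2)_+\oplus1_k\precsim(b-\ep)_+\oplus1_k$ for some $k$, so the latter element has compact class in $\Cu(B)$.

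(F4) Let $B$ be unital of stable rank one. Then $\Cu(B)$ is the positive part of $\Cs(B)$ \cite{RW}, and $K_0(B)$ is its group of compact elements. If $a\precsim b$, then $a=z^*z$ with $zz^*\in\Her(b)$ \cite{CEI}. Riesz interpolation holds in $\Cu(B)$ \cite[Theorem 3.5]{APRT}, and so in $\Cs(B)$. If $I$ is the ideal generated by $a\in\Cu(B)$, then $\Cs(B)\to\Cs(B/I)$ is onto, and $x\le y$ modulo $I$ if and only if $x\le y+\infty a$ \cite{CRS}.

(F5) Let $e_C$ be a strictly positive element of $C$, let $\phi:C\to B\otimes\K$ be a homomorphism, and let $z=v|z|\in B\otimes\K$ satisfy $z^*z=\phi(e_C)$. Then $\Cs(v\phi v^*)=\Cs(\phi)$. Indeed, the unitary dilations of the contractions $v\phi((e_C/\|e_C\|)^{1/k})$ show that $\phi\oplus0$ and $v\phi v^*\oplus0$ are approximately unitarily equivalent.
\end{NN}

\begin{lem}\label{Lchain}
Let $B$ be unital.

{\rm(1)} Suppose that $0\le z_m'\ll z_m\le z_{m-1}'\ll\dots\le z_1'\ll z_1$ in $\Cs(B)$ and $0<t_1<\dots<t_m<1$. Then some $M_N(B)$ contains a positive contraction $h$ with $z_i'\le[(h-t_i)_+]\le z_i$ for all $i$.

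{\rm(2)} Suppose that $B$ has stable rank one. Let $0\le z(t)\le N[1]$ for $t\in[0,1)$, with $z(s)\ll z(t)$ for $s>t$ and $z(t)=\sup_{s>t}z(s)$. Then there is a positive contraction $h\in M_N(B)$ with $[(h-t)_+]=z(t)$ for all $t$.
\end{lem}

\begin{proof}
(1) Apply (F2) repeatedly, starting from $z_m$. This gives a chain $x_n\ll\dots\ll x_0$ in $\Cu(B)$ containing, for each $i$ in turn, three consecutive terms whose images lie between $z_i'$ and $z_i$. By \cite[Lemma 4]{RS1} there is a positive contraction $a\in B\otimes\K$ with $x_{k+1}\le[(a-k/n)_+]\le x_k$ for $0<k<n$. Apply to $a$ a suitable increasing function which vanishes near $0$. The result is Murray--von Neumann equivalent to an element $h$ of some $M_N(B)$.

(2) Put $z(t)=0$ for $t\ge1$. By (1) there are positive contractions $h_k$ with $z(t+2^{-k})\le[(h_k-t)_+]$ and $[(h_k-t-2^{-k})_+]\le z(t)$ for all $t\ge0$. In stable rank one, the distance between the unitary orbits of two positive contractions $a,b$ is at most $8r$ if $(a-t-r)_+\precsim(b-t)_+$ and $(b-t-r)_+\precsim(a-t)_+$ for all $t\ge 0$ (\cite{CE}; see also \cite[Theorem 1]{RS1}). So, after conjugation, $(h_k)$ converges to some $h\in B\otimes\K$, and $[(h-t)_+]=z(t)$. By (F4) we can move $h$ into $M_N(B)$.
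\end{proof}

\begin{df}
From now on $C$ is a one-dimensional NCCW complex with a strictly positive element $e_C$. Thus
\[
C=\{(f,b)\in C([0,1],F_2)\oplus F_1:\ f(0)=\psi_0(b),\ f(1)=\psi_1(b)\},
\]
where $F_1=\bigoplus_{v\in V}M_{d_v}$ and $F_2=\bigoplus_{e\in E}M_{d_e}$, and $\psi_0,\psi_1:F_1\to F_2$ are homomorphisms, not necessarily unital. The elements of the finite sets $V$ and $E$ are the \emph{vertices} and \emph{edges}. Let $\alpha,\beta:\Z^V\to\Z^E$ be the multiplicity matrices of $\psi_0,\psi_1$, and put $M=\beta-\alpha$. Then $K_0(C)=\ker M$ and $K_1(C)=\coker M$.

For $F\subset E$, the \emph{subcomplex} $C_F$ is the quotient obtained by deleting the edges outside $F$. So $K_1(C_F)=\coker M_F$, where $M_F$ consists of the rows of $M$ indexed by $F$.

The computation of $\Cu(\tilde C)$ in \cite{APS} identifies $\Cs(C)$, by taking ranks, with the set of pairs $(n,f)$, where $n\in(\Z\cup\{\infty\})^V$, each $f_e:[0,1]\to\Z\cup\{\infty\}$ is lower semicontinuous, $f(0)=\alpha n$ and $f(1)=\beta n$. The order is pointwise. We call $(n,f)$ a \emph{step element} if $n\in\Z^V$ and each $f_e$ is a finite sum
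\[
f_e=(\alpha n)_e+\sum_i\chi_{(t_i,1]}-\sum_j\chi_{[s_j,1]},\qquad t_i,s_j\in(0,1).
\]
The $t_i$ are its \emph{up jumps} and the $s_j$ its \emph{down jumps}. By lower semicontinuity, every element is the supremum of an increasing sequence of step elements.
\end{df}

\begin{df}
Let $\UU$ be the set of open intervals $U=(l_U,r_U)$ in the edges, with dyadic endpoints $0<l_U<r_U<1$. A \emph{divisor} is a finite sum $D=\sum_{U\in\UU}D_U[U]$ with $D_U\in\Z$. Its degree $\deg D\in\Z^E$ is obtained by adding the coefficients on each edge. Put
\[
G=\{(n,D):\ n\in\Z^V,\ \deg D=Mn\}.
\]
For $g=(n,D)\in G$, let $\hat g$ be the step element with vertex part $n$ which has $D_U$ up jumps at $l_U$ if $D_U>0$, and $|D_U|$ down jumps at $r_U$ if $D_U<0$. Define $\check g$ in the same way with $l_U$ and $r_U$ interchanged. Then $\check g+\widehat{-g}\le0\le\hat g+\widehat{-g}$, so $\check g\ll\hat g$. If $g'=(n',D')$, then
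\begin{equation}\label{eadd}
\hat g+\widehat{g'}=\widehat{g+g'}+\sum_Um_U\chi_U,\qquad m_U=\tfrac12\big(|D_U|+|D'_U|-|D_U+D'_U|\big).
\end{equation}
A sum of divisors is \emph{conformal} if no cancellation occurs in it.
\end{df}

\begin{lem}\label{Ldense}
Given finitely many pairs $x_i'\ll x_i$ in $\Cs(C)$, there are $g_i\in G$ with $x_i'\le\check g_i$ and $\hat g_i\le x_i$, all supported in one finite family of intervals with disjoint closures.
\end{lem}

\begin{proof}
Choose step elements $z_i$ with $x_i'\ll z_i\le x_i$. For small $\eta>0$, the element $z_i$ still dominates $x_i'$ after its up jumps $t$ are moved to $t+\eta$ and its down jumps $s$ to $s-\eta$. Choose one small interval in each $(t,t+\eta)$ and each $(s-\eta,s)$, with coefficient $1$ and $-1$ respectively.
\end{proof}

\begin{df}[{\cite[Definition 5.1]{L1}}]
We write $\lim_k\Cs(\phi_k)=\lambda$ if, whenever $x'\ll x$, one has $\Cs(\phi_k)(x')\le\lambda(x)$ and $\lambda(x')\le\Cs(\phi_k)(x)$ for all large $k$. A morphism $\lambda:\Cs(C)\to\Cs(A)$ \emph{lifts approximately} if this holds for some homomorphisms $\phi_k:C\to A\otimes\K$. It \emph{lifts exactly} if $\lambda=\Cs(\phi)$ for some $\phi:C\to A\otimes\K$.
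\end{df}

\begin{lem}\label{Lone}
Let $\lambda:\Cs(C)\to\Cs(A)$ be a morphism.

{\rm(1)} If $\mu\le\lambda$ is a morphism, then $\mu=\lambda$.

{\rm(2)} Let $\Phi$ be a set of homomorphisms. Suppose that for any finitely many pairs $x_i'\ll x_i$ there is $\phi\in\Phi$ with $\Cs(\phi)(x_i')\le\lambda(x_i)$ for all $i$. Then $\lambda=\lim_k\Cs(\phi_k)$ with $\phi_k\in\Phi$.
\end{lem}

\begin{proof}
Given $x'\ll x$, choose $z'\ll z$ with $x'+z\le0\le x+z'$. If a morphism $\mu$ satisfies $\mu(z')\le\lambda(z)$, then $\lambda(x')\le\lambda(x')+\mu(z')+\mu(x)\le\mu(x)$. This gives (1). It also gives (2), because by Lemma \ref{Ldense} only the countably many pairs $\check g\ll\hat g$ need to be tested.
\end{proof}

\section{Approximation}

This section reduces the lifting problem to a system of inequalities. Throughout, $B$ is a unital \CA.

\begin{df}
A \emph{cut} is a pair $y=(y^+,y^-)$ in $\Cs(B)$ whose \emph{width} $w(y)=y^++y^-$ satisfies $w(y)\ge0$. One may think of $y^+$ and $y^-$ as upper bounds for an unknown quantity and for its negative. For $m\in\Z$ put $m\cdot y=my^+$ if $m\ge0$, and $m\cdot y=|m|y^-$ if $m<0$.

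A cut $y'$ is a \emph{subcut} of $y$ if $y'^\pm\le y^\pm$. Since $0\ll0$, every cut has a subcut with $y'^\pm\ll y^\pm$. For such a subcut $y'^\pm\le N[1]$ for some $N$.
\end{df}

\begin{df}\label{Dprim}
Let $\lambda:\Cs(C)\to\Cs(B)$ be a morphism. Put $a_U=\lambda(\chi_U)$ and $\Lambda(g)=\lambda(\hat g)$. By \eqref{eadd},
\begin{equation}\label{eLam}
\Lambda(g)+\Lambda(g')=\Lambda(g+g')+\sum_Um_Ua_U.
\end{equation}
A \emph{primitive} of $\lambda$ on $\VV\subset\UU$ consists of a homomorphism $p$ from $\Z^V$ to the group of compact elements of $\Cs(B)$, and cuts $y_U$ for $U\in\VV$, such that
\begin{equation}\label{eprim}
p(n)+\sum_UD_U\cdot y_U\le\Lambda(n,D)\quad\text{for all $(n,D)\in G$ supported in $\VV$.}
\end{equation}
We may replace the $y_U$ by subcuts. We may also \emph{translate}, replacing every $y_U^\pm$ by $y_U^\pm\pm N[1]$ and $p(n)$ by $p(n)-N\sum_e(Mn)_e[1]$.

Two cases of \eqref{eprim}, in both of which $\hat g\le0$, will be used. If $U,U'$ lie in one edge and $r_U\le l_{U'}$, then
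\begin{equation}\label{emon}
y_{U'}^++y_U^-\le0,\quad\text{and hence}\quad y_{U'}^+\ll y_U^+.
\end{equation}
If two distinct intervals $U_e^0,U_e^1$ are chosen in each edge, and $\mathbf 1_v$ denotes a basis vector, then
\begin{equation}\label{evert}
\sum_e\big(\alpha_{ev}\,y^+_{U_e^0}+\beta_{ev}\,y^-_{U_e^1}\big)\le p(\mathbf 1_v).
\end{equation}
\end{df}

\begin{lem}\label{Lreal}
Let $h_e\in M_N(B)$, $e\in E$, be positive contractions. For $v\in V$, let $P_v$ be a finitely generated projective Hilbert $B$-module containing an isometric copy of
\[
\bigoplus_e\Big(\overline{h_eB^N}^{\,\oplus\alpha_{ev}}\oplus\overline{(1-h_e)B^N}^{\,\oplus\beta_{ev}}\Big).
\]
Put $p(n)=\sum_vn_v[P_v]-N\sum_e(\beta n)_e[1]$. Then there is a homomorphism $\phi:C\to M_m(B)$, for some $m$, such that for every step element $x=(n,f)$,
\begin{equation}\label{ereal}
\Cs(\phi)(x)=p(n)+\sum_{(e,t)}[(h_e-t)_+]+\sum_{(e,s)}\big([(s-h_e)_+]-N[1]\big).
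\end{equation}
The sums run over the up jumps and the down jumps of $x$, respectively, with multiplicity.
\end{lem}

\begin{proof}
Passing to $\tilde C$ adds one vertex, for which we take a large free module. So we may assume that $\psi_0$ and $\psi_1$ are unital.

Let $H=\bigoplus_eB^N\otimes\C^{d_e}$. Define $\theta:C([0,1],F_2)\to\K(H)$ by $\theta(f)=\bigoplus_ef_e(h_e)$. Put $h=\theta(\mathrm{id})$, $H_0=\overline{hH}$ and $H_1=\overline{(1-h)H}$. Let $\sigma$ be the natural representation of $F_1$ on $P=\bigoplus_vP_v\otimes\C^{d_v}$. The hypothesis gives isometric module maps $j_i:H_i\to P$, with orthogonal ranges, such that $\sigma(b)j_i=j_i\theta(\psi_i(b))$. They induce embeddings $\iota_i:\K(H_i)\to\K(P)$. For $c=(f,b)\in C$ put
\[
\rho_0(c)=\sigma(b)+\iota_0\theta(f-f(0)),\qquad\rho(c)=\rho_0(c)+\iota_1\theta(f-f(1)).
\]
Since $\sigma(b)\iota_i(T)=\iota_i(\theta(\psi_i(b))T)$, both are homomorphisms, and $\rho(c)j_i=j_i\theta(f)$.

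For a continuous $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$, let
\[
W_\kappa=j_0\kappa(h)^{1/2}+j_1(1-\kappa(h))^{1/2}:H\to P.
\]
This is an isometry, which is adjointable because $H$ is free of finite rank. We have $\rho(c)W_\kappa=W_\kappa\theta(f)$. Hence the projection $q_\kappa=1-W_\kappa W_\kappa^*$ commutes with $\rho(C)$. Any two of these projections are homotopic in the commutant of $\rho(C)$, so the homomorphisms $q_\kappa\rho$ are all unitarily equivalent. Let $\phi$ be one of them.

Fix a step element $x=(n,f)$, and choose $t_0<t_1<1$ with $t_0$ to the right of all its jumps. Let $\vartheta:[0,1]\to[0,1]$ be continuous and increasing, equal to the identity on $[0,t_0]$ and to $1$ on $[t_1,1]$. The endomorphism $\tau$ of $C$ given by composition with $\vartheta$ fixes $x$. Take $\kappa$ vanishing on $[0,t_1]$. For $c=(f',b)\in C$ we then have
\[
\iota_1\theta(f'\circ\vartheta-f'(1))=W_\kappa\theta(f'\circ\vartheta-f'(1))W_\kappa^*,
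\]
and therefore
\[
\rho_0\tau(c)=q_\kappa\rho\tau(c)+W_\kappa\theta(f'(1))W_\kappa^*.
\]
It follows that $\Cs(\rho_0)(x)=\Cs(\phi)(x)+N\sum_e(\beta n)_e[1]$.

The formula for $\rho_0$ defines a homomorphism on the larger complex $\{(f',b):f'(0)=\psi_0(b)\}$. There $x=(n,\alpha n)+(0,f-\alpha n)$. The first term comes from $F_1$ and is sent to $\sum_vn_v[P_v]$. The second comes from the ideal $C_0((0,1],F_2)$, on which $\Cs(\rho_0)=\Cs(\theta)$ by (F5). Since $-\chi_{[s,1]}=\chi_{[0,s)}-1$, it is sent to the two sums in \eqref{ereal}.
\end{proof}

\begin{prop}\label{Papp}
Suppose that $B$ is stably finite and that $\lambda$ has a primitive on every finite subset of $\UU$. Given finitely many pairs $x_i'\ll x_i$, there is a homomorphism $\phi:C\to M_m(B)$, for some $m$, with
\[
\Cs(\phi)(x_i')\le\lambda(x_i)\ \text{ for all $i$},\qquad\Cs(\phi)([e_C])\le\lambda([e_C]).
\]
\end{prop}

\begin{proof}
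Take $g_i$ and a family $\VV$ as in Lemma \ref{Ldense}. On each edge add a new leftmost interval $U_e^0$ and a new rightmost interval $U_e^1$, keeping the closures disjoint. Choose a primitive on $\VV$. After passing to subcuts and translating, we have $y_U^-\le0$ for all $U$.

Choose $z_U\ll y_U^+$ with $z_U+y_U^-\ge0$. Then $z_U\ge0$, and \eqref{emon} gives $y_{U'}^+\le z_U$ when $U'$ lies to the right of $U$. Let $t_U$ be the midpoint of $U$. Lemma \ref{Lchain} gives positive contractions $k_e\in M_N(B)$ with $z_U\le[(k_e-t_U)_+]\le y_U^+$ for $U$ in $e$. By orthogonality $[(t_U-k_e)_+]+z_U\le N[1]$, and so
\[
[(t_U-k_e)_+]-N[1]\le y_U^-.
\]

Put $b_v=\bigoplus_e\big((k_e-t_{U_e^0})_+^{\oplus\alpha_{ev}}\oplus(t_{U_e^1}-k_e)_+^{\oplus\beta_{ev}}\big)$. By \eqref{evert} and (F3),
\[
[b_v]\le p(\mathbf 1_v)+N\sum_e\beta_{ev}[1]=[q]-m[1]
\]
for some projection $q$ and some $m$. Fix $\eta>0$ less than half the length of each interval in $\VV$. For some $m'$ we have $(b_v-\eta/2)_+\oplus1_{m+m'}\precsim q\oplus1_{m'}$. So the Hilbert module of $(b_v-\eta)_+\oplus1_{m+m'}$ embeds in that of $q\oplus1_{m'}$. Let $P_v$ be the orthogonal complement of the image of $B^{m+m'}$. It has class $[q]-m[1]$ and contains the module of $(b_v-\eta)_+$.

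Let $h_e=\vartheta_e(k_e)$, where $\vartheta_e$ is continuous and increasing, equals $0$ on $[0,t_{U_e^0}+\eta]$, equals $1$ on $[t_{U_e^1}-\eta,1]$, and is the identity between $U_e^0$ and $U_e^1$. Lemma \ref{Lreal} applies, with the same $p$. For $g_i=(n,D)$ it gives
\[
\Cs(\phi)(x_i')\le\Cs(\phi)(\check g_i)\le p(n)+\sum_UD_U\cdot y_U\le\lambda(\hat g_i)\le\lambda(x_i).
\]

Finally, $[e_C]$ is the supremum of step elements with vertex part $d=(d_v)$ which have $d_e-(\alpha d)_e$ up jumps near $0$ and $d_e-(\beta d)_e$ down jumps near $1$. Let $g\in G$ have these jumps at $U_e^0$ and $U_e^1$. Since $[h_e]\le y^+_{U_e^0}$ and $[1-h_e]-N[1]\le y^-_{U_e^1}$, formula \eqref{ereal} bounds the images of all these step elements by $\Lambda(g)\le\lambda([e_C])$.
\end{proof}

\begin{prop}\label{Pexact}
Suppose that $B$ has stable rank one, that $\lambda([e_C])\le[1]$, and that $\lambda$ has a primitive on all of $\UU$. Then $\lambda=\Cs(\phi)$ for some homomorphism $\phi:C\to M_m(B)$.
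\end{prop}

\begin{proof}
For $U,U'$ in one edge, \eqref{eprim} gives $y_U^\pm\le y_{U'}^\pm+[1]$. After passing to a subcut for one interval in each edge and translating, we may thus assume that $y_U^-\le0\le y_U^+\le N[1]$ for all $U$. On the edge $e$ put
\[
z_e^+(t)=\sup\{y_U^+:l_U>t\}\quad(0\le t<1),\qquad z_e^-(s)=\sup\{y_U^-:r_U<s\}\quad(0<s\le1).
\]
By \eqref{emon} these are suprema of increasing sequences, and $z_e^+$ satisfies the hypotheses of Lemma \ref{Lchain}(2). So there is $h_e\in M_N(B)$ with $[(h_e-t)_+]=z_e^+(t)$. If $s'<l_U$, then $[(s'-h_e)_+]+y_U^+\le N[1]$, whence $[(s'-h_e)_+]-N[1]\le y_U^-$. Therefore $[(s-h_e)_+]-N[1]\le z_e^-(s)$.

Taking suprema in \eqref{evert} gives
\[
\sum_e\big(\alpha_{ev}[h_e]+\beta_{ev}[1-h_e]\big)\le p(\mathbf 1_v)+N\sum_e\beta_{ev}[1].
\]
By (F4) the right side is the class of a module $P_v$ as in Lemma \ref{Lreal}. Let $\phi$ be the resulting homomorphism and let $x$ be a step element. Then
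\[
\Cs(\phi)(x)\le p(n)+\sum_{(e,t)} z_e^+(t)+\sum_{(e,s)} z_e^-(s).
\]
The right side is a supremum of left sides of \eqref{eprim}, for elements $g$ whose intervals lie just to the right of the up jumps and just to the left of the down jumps. These satisfy $\hat g\le x$. So $\Cs(\phi)\le\lambda$, and Lemma \ref{Lone} gives equality.
\end{proof}

\section{Cuts of small width}

Our goal here is Proposition \ref{Pthin}. In this section $B$ is unital and has stable rank one.

\begin{lem}\label{Lint}
Let $(b_i)$ and $(c_j)$ be finite nonempty families in $\Cs(B)$ with $b_i+c_j\ge0$ for all $i,j$. Then there is a cut $y$ with $y^+\le b_i$ and $y^-\le c_j$ for all $i,j$.
\end{lem}

\begin{proof}
Choose $c_j'\ll c_j$ with $b_i+c_j'\ge0$ for all $i$, and $z_j$ with $c_j'+z_j\le0\le c_j+z_j$. Then $z_j\le b_i$. Riesz interpolation gives $y^+$ with $z_j\le y^+\le b_i$, so that $y^++c_j\ge0$. The same argument, applied to the families $(c_j)$ and $(y^+)$, gives $y^-$.
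\end{proof}

\begin{lem}\label{Lpert}
Let $X$ be a countably generated Hilbert $B$-module and let $I$ be the ideal generated by $\langle X,X\rangle$. Let $h\in M_N(B)$ be self-adjoint and invertible modulo $I$. Then $h$ is a limit of self-adjoint elements $h'$ such that $h'^2+v^*v$ is invertible for some $v\in\K(B^N,X)$.
\end{lem}

\begin{proof}
No state vanishes on $h^2$ and on all $v^*v$. By compactness, $h^2+\sum_{j=1}^Kv_j^*v_j$ is invertible for some $v_1,\dots,v_K$. It suffices to show that, if $K\ge2$, an arbitrarily small perturbation of $h$ reduces $K$ by one.

Put $k=h+i\sum_{j\ge3}v_j^*v_j$. The element $k+iv_1^*v_1+iv_2^*v_2$ is invertible, because an approximate null vector for it, or for its adjoint, would be one for every $v_j$ and for $h$. Let $Y=B^N\oplus X$ and
\[
T=\begin{pmatrix}k&v_2^*\\v_1&0\end{pmatrix}\in\K(Y),\qquad R=\diag(v_2,1):Y\to X^2,\qquad R'=\diag(v_1^*,1):X^2\to Y.
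\]
The invertibility just noted gives adjointable operators with $lT+l'R=1=Tm+R'm'$.

The algebra $\K(Y)+\C1$ has stable rank one. So there are arbitrarily small $\delta$ for which $T+\delta=(1+\delta l)T+\delta l'R$ is invertible. Put $s=(1+\delta l)^{-1}\delta l'$. Then $T+sR=T(1+msR)+R'm'sR$ is invertible. Hence so is
\[
T+R'rR=\begin{pmatrix}k+v_1^*r_{11}v_2&v_2^*+v_1^*r_{12}\\v_1+r_{21}v_2&r_{22}\end{pmatrix},\qquad r=m's(1+Rms)^{-1}.
\]
The operator $r$ on $X^2$ is as small as we wish. If $\|r\|\le1/4$, the map
\[
t\mapsto(r_{21}+r_{22}t)^*(r_{11}+r_{12}t)
\]
is a strict contraction of the unit ball of the adjointable operators on $X$. Let $t$ be its fixed point. Put $z=r_{11}+r_{12}t$ and $v=v_1+(r_{21}+r_{22}t)v_2$. Then
\[
(T+R'rR)\begin{pmatrix}1\\tv_2\end{pmatrix}=\begin{pmatrix}k+v^*zv_2\\v\end{pmatrix},
\]
so this column is left invertible. Let $h'=h+v^*zv_2+v_2^*z^*v$, which is self-adjoint and close to $h$. Since $k+v^*zv_2=h'-v_2^*z^*v+i\sum_{j\ge3}v_j^*v_j$, the column with entries $h',v,v_3,\dots,v_K$ is left invertible, as required.
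\end{proof}

\begin{prop}\label{Pthin}
Let $a\in\Cu(B)$. Every cut $y$ with $w(y)\le\infty a$ has a subcut of width at most $a$.
\end{prop}

\begin{proof}
Write $y^+=[b]-m[1]$. For a self-adjoint $h\in M_N(B)$ and $\ep>0$ put
\[
y(h,\ep)=\big([(h+\ep)_+]-m[1],\ [(\ep-h)_+]-(N-m)[1]\big).
\]
Since $\chi_{(-\ep,\infty)}+\chi_{(-\infty,\ep)}=1+\chi_{(-\ep,\ep)}$, this is a cut of width $[(\ep-|h|)_+]$.

Choose $\ep$ with $[(b-3\ep)_+]-m[1]+y^-\ge0$. The element $(b-\ep)_+$ is Murray--von Neumann equivalent to some $b_0\in M_N(B)$. Put $h=b_0-\ep$. By orthogonality $[(\ep-h)_+]+[(b-3\ep)_+]\le N[1]$, and it follows that $y(h,\ep)$ is a subcut of $y$. Its width is at most $\infty a$, so $h$ is invertible modulo the ideal generated by $a$.

Apply Lemma \ref{Lpert} to a module $X$ of class $a$, with $\|h'-h\|<\ep/2$. Choose $0<\ep'<\ep/2$ with $h'^2+v^*v\ge2\ep'^2$. Then $y(h',\ep')$ is a subcut of $y(h,\ep)$. The element $c=(\ep'-|h'|)_+$ satisfies $cv^*vc\ge\ep'^2c^2$, so $[c]\le[vv^*]\le a$.
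\end{proof}

\section{Primitives in the torsion free case}

We solve \eqref{eprim} first in $K$-theory and then in the Cuntz order. The first step needs a target with trivial $K_1$-group.

\begin{lem}\label{Lcorner}
Every unital \CA\ $A$ of stable rank one is a corner of a unital \CA\ $B$ of stable rank one with $K_1(B)=\{0\}$.
\end{lem}

\begin{proof}
Let $J$ be the set of unitaries in the algebras $M_m(A)$. For $u\in J$ put $X_u=\overline{(u-1)A^m}$. The functional calculus of $u$ is a nondegenerate homomorphism $C_0((0,1))\to\K(X_u)$. Extending it to multipliers gives a positive contraction $h_u$ on $X_u$ with $h_u-h_u^2\in\K(X_u)$ and $e^{2\pi ih_u}=u|_{X_u}$.

Let $Y=A\oplus\bigoplus_uX_u$. Then $\K(Y)$ has stable rank one and contains $A$ as a full corner. The map $c\mapsto0\oplus\bigoplus_uc_uh_u$ is a homomorphism from $c_0(J)$ to the corona algebra of $\K(Y)$. Let $B$ be the unitization of the corresponding extension. The exponential map sends the $u$-th minimal projection to $\pm[u]$, so it is onto, and $K_1(B)=\{0\}$. The quotient $c_0(J)^\sim$ has stable rank one and connected unitary group, so its unitaries lift. Hence $B$ has stable rank one \cite[Proposition 4]{LR}.
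\end{proof}

\begin{df}
Let $\VV$ be a finite set. A subgroup $L\subset\Z^\VV$ is \emph{regular} if, whenever $D\in L$ and $D_W\ne0$, there is $D'\in L$ with $D'_W=1$ and $\supp D'\subset\supp D$.
\end{df}

Part (1) of the next lemma is due to Tutte \cite{Tu}.

\begin{lem}\label{Lreg}
{\rm(1)} Every element of a regular group $L$ is a conformal sum of elements of $L$ with entries in $\{0,1,-1\}$.

{\rm(2)} If $K_1(C_F)$ is torsion free for all $F\subset E$, then $L=\{D\in\Z^\VV:\deg D\in M\Z^V\}$ is regular for every finite $\VV\subset\UU$.
\end{lem}

\begin{proof}
(1) Let $D\ne0$. Among the nonzero elements of $L$ whose nonzero entries have the signs of the corresponding entries of $D$, choose $D'$ with minimal support. Every $D''\in L$ supported in $\supp D'$ is proportional to $D'$, since otherwise an integer combination of the two would contradict minimality. By regularity we may therefore take $D'$ with entries in $\{0,\pm1\}$. Then $D=D'+(D-D')$ is conformal, and we induct on $\sum_U|D_U|$.

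(2) Let $D_W\ne0$, with $W$ in the edge $e$. If $\supp D$ contains another interval $U$ in $e$, take $D'=[W]-[U]$. Otherwise let $F$ consist of $e$ and the edges not meeting $\supp D$. Then $D_W\mathbf 1_e\in M_F\Z^V$, so $\mathbf 1_e=M_Fn$ for some $n$. Take any $D'$ of degree $Mn$ supported in $\supp D$.
\end{proof}

\begin{lem}\label{LK}
Let $B$ be unital of stable rank one with $K_1(B)=\{0\}$, and let $L\subset\Z^\VV$ be regular. Let $I_U$, $U\in\VV$, be ideals of $B$ and put $I(D)=\sum_{U\in\supp D}I_U$. Suppose that classes $c(D)\in K_0(B/I(D))$, $D\in L$, satisfy $c(D+D')=c(D)+c(D')$ modulo $I(D)+I(D')$. Then there are $\kappa_U\in K_0(B/I_U)$ such that $c(D)=\sum_UD_U\kappa_U$ in $K_0(B/I(D))$ for all $D\in L$.
\end{lem}

\begin{proof}
Unitaries lift from quotients in stable rank one, so all quotients of $B$ have trivial $K_1$. The Mayer--Vietoris sequence is therefore
\[
0\to K_0(B/(I\cap J))\to K_0(B/I)\oplus K_0(B/J)\to K_0(B/(I+J))\to0.
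\]
By induction and distributivity of the ideal lattice, finitely many classes in groups $K_0(B/J_i)$ which agree modulo each $J_i+J_j$ come from one class in $K_0(B/\bigcap_i J_i)$.

We induct on $|\VV|$. Fix $W\in\VV$ and write $D^\flat$ for $D$ with its $W$-entry deleted. The group $L_0=\{D\in L:D_W=0\}$ is regular. Subtracting a solution for $L_0$, we may assume that $c$ vanishes on $L_0$, and that $L\ne L_0$.

The classes $c(D)$ with $D_W=1$ are now pairwise compatible. Put $J=\bigcap_{D_W=1}I(D^\flat)$; only finitely many ideals occur. These classes come from one class in $K_0(B/(I_W+J))$, which we write as $\kappa_W+\gamma$ with $\kappa_W\in K_0(B/I_W)$ and $\gamma\in K_0(B/J)$. If $D_W\ne0$, choose $D'$ as in the definition of regularity. Then $J\subset I(D^\flat)$ and $D-D_WD'\in L_0$. Hence
\[
c(D)=D_W\kappa_W+D_W\gamma\quad\text{in }K_0(B/I(D)),\text{ for all }D\in L.
\]
If $[W]\in L$, then $J=0$, and we may take $\gamma=0$. Otherwise $D\mapsto D^\flat$ is injective and its image is regular. The inductive hypothesis, applied to the classes $D_W\gamma\in K_0(B/I(D^\flat))$, gives the remaining $\kappa_U$.
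\end{proof}

\begin{thm}\label{Tfree}
Suppose that $K_1(C_F)$ is torsion free for all $F\subset E$. Let $B$ be unital of stable rank one with $K_1(B)=\{0\}$. Then every morphism $\lambda:\Cs(C)\to\Cs(B)$ has a primitive on every finite $\VV\subset\UU$.
\end{thm}

\begin{proof}
Let $L$ be as in Lemma \ref{Lreg}(2), and let $s:M\Z^V\to\Z^V$ be an additive right inverse of $M$. Put $p(n)=\Lambda(n-sMn,0)$ and $\Lambda(D)=\Lambda(s\deg D,D)$. Then $\Lambda(n,D)=p(n)+\Lambda(D)$. We need cuts with $\sum_UD_U\cdot y_U\le\Lambda(D)$ for all $D\in L$.

Let $I_U$ be the ideal generated by $a_U$. By \eqref{eLam}, the image $c(D)$ of $\Lambda(D)$ in $\Cs(B/I(D))$ is invertible, and Lemma \ref{LK} applies. Let $k_U^\pm$ be the sum of $\infty a_U$ and a lift of $\pm\kappa_U$. By (F4), $k_U$ is a cut of width $\infty a_U$. For $\WW\subset\VV$ put
\[
\Lambda_\WW(D)=\Lambda(D)+\sum_{U\in\VV\setminus\WW}(-D_U)\cdot k_U.
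\]
Then
\begin{equation}\label{esub}
\Lambda_\WW(D)+\Lambda_\WW(D')\ge\Lambda_\WW(D+D')+\sum_Um_Ua_U,
\end{equation}
with equality for conformal sums. We show by induction on $|\WW|$ that there are cuts $y_U$, $U\in\WW$, such that
\begin{equation}\label{eind}
w(y_U)\le a_U,\qquad b(D):=\sum_{U\in\WW}D_U\cdot y_U\le\Lambda_\WW(D)\quad\text{for all }D\in L.
\end{equation}
The case $\WW=\VV$ proves the theorem. For $\WW=\emptyset$, the element $\Lambda_\emptyset(D)$ vanishes modulo $I(D)$ and absorbs $\infty a_U$ for $U\in\supp D$. So it is positive, by (F4).

Assume \eqref{eind}, and let $\WW'=\WW\cup\{W\}$. Let $L_\pm$ be the finite set of $D\in L$ with entries in $\{0,1,-1\}$ and $D_W=\pm1$. Choose subcuts with $y_U'^\pm\ll y_U^\pm$, and let $b'(D)\ll b(D)$ be the corresponding sums. For $D\in L_+\cup L_-$ choose $z_D$ with $b'(D)+z_D\le0\le b(D)+z_D$, and put $x_D=\Lambda_{\WW'}(D)+z_D$. For $D\in L_\pm$,
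\[
x_D+k_W^\mp=\Lambda_\WW(D)+z_D\ge b(D)+z_D\ge0.
\]
For $D\in L_+$ and $D'\in L_-$ we have $(D+D')_W=0$. So \eqref{esub} and \eqref{eind} give
\[
\Lambda_{\WW'}(D)+\Lambda_{\WW'}(D')\ge b(D+D')+\sum_{U\in\WW}m_Uw(y_U)=b(D)+b(D'),
\]
and hence $x_D+x_{D'}\ge0$. By Lemma \ref{Lint} there is a cut $y'_W$ with $y_W'^\pm\le k_W^\pm$, and with $y_W'^\pm\le x_D$ for $D\in L_\pm$. Its width is at most $\infty a_W$. By Proposition \ref{Pthin} we may assume that it is at most $a_W$.

Now $y_W'^\pm+b'(D)\le\Lambda_{\WW'}(D)$ for $D\in L_\pm$. So the cuts $y_U'$, $U\in\WW'$, satisfy the required inequality for these $D$, and also when $D_W=0$. Both sides of that inequality are additive on conformal sums. By Lemma \ref{Lreg}(1) it holds for all $D\in L$.
\end{proof}

\section{Primitives in simple \CA s}

In this section $A$ is separable, simple and of stable rank one, and $S=\Cs(A)\subset\Cs(\tilde A)$. We construct a primitive on all of $\UU$. A cut whose entries are dominated by elements of $S$ has its entries in $S$, as one sees by taking ranks. So Section 4 applies inside $S$. By simplicity, every cut in $S$ has a subcut of width at most any given $a>0$.

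\begin{NN}
Suppose that $A$ is not elementary. Any two elements $a,a'>0$ have a common lower bound $a''>0$. By Glimm's halving lemma, each $a>0$ dominates $2a'$ for some $a'>0$. By separability there are $\ep_k>0$ in $S$ such that each $a>0$ dominates $\ep_k$ for all large $k$.

Write $x\sq y$ if $x\le y+a$ for all $a>0$. This is a preorder compatible with addition. Let $\approx$ be the associated equivalence relation. If $x>0$ and $x\sq y$, then $y>0$: choose $a>0$ with $2a\ll x\le y+a$ and use weak cancellation. So the condition $x>0$ makes sense in $S/{\approx}$.

Let $\Gamma$ be the group of invertible elements of $S/{\approx}$, ordered by the cone $\{0\}\cup\{\gamma:\gamma>0\}$. Compare \cite{TV}, and see \cite[Proposition 4.1]{Fu2} for an approximate form of part (3) below.
\end{NN}

\begin{lem}\label{LG}
{\rm(1)} If $(b_i)$, $(c_j)$ are finite nonempty families in $S$ with $b_i+c_j\ge0$, then there is $\gamma\in\Gamma$ with $\gamma\sq b_i$ and $-\gamma\sq c_j$. The same holds for families in $S/{\approx}$ with $b_i+c_j>0$.

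{\rm(2)} For each $a>0$ there is $\gamma\in\Gamma$ with $0<\gamma\sq a$. Each $\gamma>0$ is an order unit of $\Gamma$, and $\Gamma$ has Riesz interpolation.

{\rm(3)} If $\gamma\ge0$ in $\Gamma$ and $m\ge1$, then $\gamma=m\zeta$ for some $\zeta\ge0$ in $\Gamma$.
\end{lem}

\begin{proof}
(1) Let $y_0$ be a cut given by Lemma \ref{Lint}. Choose cuts $y_k$ with $y_{k}^\pm\ll y_{k-1}^\pm$ and $w(y_k)\le\ep_k$. Choose $z_k$ with $y_{k+1}^-+z_k\le0\le y_k^-+z_k$. Then $z_k\le z_{k+1}$ and $z_k\le y_{k+1}^+$. So $u=\sup_k z_k$ satisfies $u\le y_k^+$ and $u+y_k^-\ge0$ for all $k$. Symmetrically there is $v$ with $v\le y_k^-$ and $v+y_k^+\ge0$. Then $u+v\le\ep_k$ and $0\le u+v+\ep_k$, so $u+v\approx0$. Let $\gamma$ be the class of $u$.

(2) Choose $0<a'\ll a$ and $z$ with $a'+z\le0\le a+z$. Applying (1) to $a$ and $z$ gives $a'\sq\gamma\sq a$. For each $x\in S$ there is $z\ge0$ with $x+z\ge0$ \cite[Section 4]{RS2}. By simplicity and $0\ll0$, we may take $z$ to be a multiple of any given $a>0$. This proves the second assertion. For interpolation between $\gamma_1,\gamma_2\le\gamma_1',\gamma_2'$ we may assume that all four inequalities are strict. Choose $\omega>0$ in $\Gamma$ with $\gamma_i'-\gamma_j-2\omega>0$, and apply (1) to $(\gamma_i'-\omega)$ and $(-\gamma_j-\omega)$.

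(3) Let $\omega>0$ in $\Gamma$. By Riesz decomposition, $\gamma$ is a sum of elements $u_i$ with $0\le u_i\le\omega$. Take a common refinement $\omega=\sum_j\omega_j$ of the decompositions $\omega=u_i+(\omega-u_i)$. Then $\gamma=\sum_j n_j\omega_j$ with integers $n_j\ge0$. Dividing each $n_j$ by $m$ with remainder gives $\gamma=m\zeta_1+\gamma_1$, with $\zeta_1\ge0$ and $0\le\gamma_1\le m\omega$.

Iterating, we get $\gamma=m(\zeta_1+\dots+\zeta_k)+\gamma_k$ with $\zeta_k\ge0$ and $0\le\gamma_k\sq\ep_k$. Let $z$ be the sum in $\Cu(A)$ of positive representatives of all the $\zeta_k$. Then $mz\approx\gamma$, and in particular the class of $z$ is invertible.
\end{proof}

\begin{NN}\label{NH}
Let $\lambda:\Cs(C)\to S$ be a morphism. Suppose for now that $A$ is not elementary and that $a_U>0$ for all $U\in\UU$. Without strict comparison, an element that is small relative to the $a_U$ on one edge need not be small relative to those on another. So we keep track of errors edge by edge.

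For $k\ge2$ let $\UU_k$ be the finite set of intervals in $\UU$ with endpoints in $2^{-k}\Z$. Those of length $2^{-k}$ are its \emph{cells}. Fix $\omega_k\in\Gamma$ with $0<\omega_k\sq a_U$ for all $U\in\UU_k$.

Let $\Pi$ be the group of sequences $(\gamma_k)_{k\ge2}$ in $\Gamma$, with the product order. For $F\subset E$, let $H(F)$ consist of the sequences for which there is an integer $K$ such that, for all $k$,
\[
\pm\gamma_k\sq\sum_{e\in F}a_{U_e}\quad\text{whenever each $U_e\in\UU$ lies in $e$ and has length at least $K2^{-k}$.}
\]
The sum of the $a_{U'}$ over disjoint subintervals $U'$ of $U$ is at most $a_U$. Hence $H(F)$ is a convex subgroup. It is invariant under the map $\Delta$ given by $(\Delta\gamma)_k=\gamma_{k+1}-\gamma_k$. Note that $H(\emptyset)=\{0\}$. We write $H_e=H(\{e\})$.
\end{NN}

\begin{lem}\label{Lsplit}
There is a decomposition $\Pi=\bigoplus_{F\subset E}\Pi_F$ into divisible groups such that $H(F')=\bigoplus_{F\cap F'\ne\emptyset}\Pi_F$ for all $F'\subset E$.
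\end{lem}

\begin{proof}
Let $F\neq\emptyset$ and $\gamma\in H(F)$, with constant $K$. We claim that $\pm\gamma\le\sum_{e\in F}\delta_e$ for some $\delta_e\ge0$ in $H_e$. Fix $k$. Let $\mathcal A_e$ be the finite set of all $a_U$ with $U\in\UU_k$ in $e$ of length at least $K2^{-k}$. If these sets are empty, take any sufficiently large $\delta_{e,k}$.

Otherwise treat the edges of $F$ in turn. At the edge $e$ we have $\pm\gamma_k\sq a+b$ for all $a\in\mathcal A_e$ and $b\in\mathcal B$. Here $\mathcal B$ consists of the sums of the $\delta_{e',k}$ already chosen and one element from each later $\mathcal A_{e'}$. Apply Lemma \ref{LG}(1) to the families $\{a+\omega_k\}$ and $\{0\}\cup\{b\pm\gamma_k\}$. This gives $\delta\in\Gamma$ with $0\sq\delta\sq a+\omega_k$ and $\pm\gamma_k\sq\delta+b$. Put $\delta_{e,k}=\delta+\omega_k$. An interval of length at least $(K+4)2^{-k}$ contains $K+2$ consecutive cells, so $\delta_e\in H_e$. This proves the claim.

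Thus each $H_e$ is an ideal (a directed convex subgroup) of the interpolation group $\Pi$, and $H(F)=\sum_{e\in F}H_e$ by Riesz decomposition. The ideals of an interpolation group form a distributive lattice under sum and intersection \cite[Chapter 2]{Go}. By Lemma \ref{LG}(3), all ideals of $\Pi$ are divisible.

Put $H^F=\bigcap_{e\in F}H_e$, with $H^\emptyset=\Pi$. Let $\Pi_F$ be a complement in $H^F$ of the divisible subgroup $\sum_{e\notin F}H^{F\cup\{e\}}$. By downward induction, $H^F=\sum_{F'\supset F}\Pi_{F'}$. It remains to see that the sum of all the $\Pi_F$ is direct. Suppose that $\sum_F\gamma_F=0$, and let $F$ be minimal with $\gamma_F\ne0$. Then $\gamma_F$ lies in $H^F\cap\sum_{e\notin F}H_e=\sum_{e\notin F}H^{F\cup\{e\}}$, a contradiction.
\end{proof}

\begin{thm}\label{Tsimple}
Let $A$ be separable, simple and of stable rank one. Then every morphism $\lambda:\Cs(C)\to\Cs(A)\subset\Cs(\tilde A)$ has a primitive on $\UU$.
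\end{thm}

\begin{proof}
\emph{Step 1: edges with a gap.} Suppose that an edge $e$ contains an interval $U_e$ with $a_{U_e}=0$. Put $y_U^\pm=\Lambda(0,\pm([U]-[U_e]))$ for $U$ in $e$. Given $g=(n,D)$, let $g^\flat$ be obtained by replacing the part of $D$ on each such edge by $(Mn)_e[U_e]$. By \eqref{eLam},
\[
\Lambda(g)=\Lambda(g^\flat)+\sum D_U\cdot y_U,
\]
where the sum is over the intervals in these edges. So it suffices to satisfy \eqref{eprim} for the elements $g^\flat$. We suppress their coefficients at the $U_e$, and from now on let $E$, $M$, $\UU$ and $G$ refer to the remaining edges only. Formula \eqref{eLam} still holds, and now all $a_U>0$.

The map $n\mapsto\Lambda(n,0)$ is a homomorphism from $\ker M$ to $K_0(A)$. As $\ker M$ is a direct summand, it extends to $p:\Z^V\to K_0(A)$. If no edges remain, we are done. This includes the case of elementary $A$, where each $a_U$ is an integer and so every edge has a gap. We may therefore assume that we are in the situation of \ref{NH}.

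\emph{Step 2: divisors of degree zero.} For $U,U'$ in one edge put $d(U,U')=\Lambda(0,[U]-[U'])$. We choose $\gamma_U\in\Gamma$ with $\gamma_U-\gamma_{U'}\sq d(U,U')$, by recursion along an enumeration of the intervals in that edge. To add a new interval $W$, apply Lemma \ref{LG}(1) to the families $\{d(W,U)+\gamma_U\}$ and $\{d(U',W)-\gamma_{U'}\}$. This is possible because $d(U',W)+d(W,U)\ge d(U',U)+a_W$ and $a_W>0$. In $S/{\approx}$ put
\[
\Lambda'(n,D)=\Lambda(n,D)-p(n)-\sum_UD_U\gamma_U.
\]
Then $\Lambda'$ satisfies \eqref{eLam}. A divisor of degree zero is a conformal sum of divisors $[U]-[U']$. Hence $0\sq\Lambda'(n,D)$ whenever $Mn=0$.

\emph{Step 3: the remaining error.} For $n\in\Z^V$ there is $c(n)\in\Pi$ such that
\begin{equation}\label{ec}
\pm c(n)_k\sq\Lambda'(\pm g)+\omega_k\quad\text{for all $g=(n,D)\in G$ supported in $\UU_k$.}
\end{equation}
If $Mn=0$, take $c(n)=0$. Otherwise, by Step 2, it suffices to consider the finitely many $D$ which have constant sign on each edge. For two of these, $0\sq\Lambda'(0,D-D')\sq\Lambda'(n,D)+\Lambda'(-n,-D')$. So Lemma \ref{LG}(1) gives $c(n)_k$.

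We claim that
\begin{equation}\label{edef}
c(n)+c(n')-c(n+n')\in H(\supp Mn\cup\supp Mn'),\qquad\Delta c(n)\in H(\supp Mn).
\end{equation}
This is trivial if the supports are empty. Otherwise let intervals $U_e$ of length at least $K2^{-k}$ be given, where $K$ is large and depends only on $n,n'$. Choose $g=(n,D)$ and $g'=(n',D')$ with coefficients $\pm1$ on distinct cells inside the $U_e$, leaving three cells unused. By \eqref{ec} and \eqref{eLam},
\[
\pm\big(c(n)+c(n')-c(n+n')\big)_k\sq\sum_{U\in\supp(D+D')}a_U+3\omega_k\sq\sum_ea_{U_e}.
\]
The second assertion follows in the same way from \eqref{ec} for $k$ and $k+1$.

\emph{Step 4: distributing the error over the edges.} For $F\subset E$, consider the $\Pi_F$-component of $c(n)$. By \eqref{edef} and Lemma \ref{Lsplit} it is additive on $\ker M_F$, and it vanishes on $\ker M$. Since $\Pi_F$ is divisible, on $\ker M_F$ it has the form $\sum_e(Mn)_e\eta_{e,F}$ with $\eta_{e,F}\in\Pi_F$. Put $\eta_e=\sum_F\eta_{e,F}$ and $\eta(n)=\sum_e(Mn)_e\eta_e$. Then
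\begin{equation}\label{eeta}
\eta(n)-c(n)\in H(\supp Mn)\quad\text{for all }n.
\end{equation}

We may assume in addition that $\Delta\eta_e\in H_e$. Indeed, $\Delta\eta(n)\in H(\supp Mn)$ by \eqref{edef} and \eqref{eeta}. So its $\Pi_F$-component vanishes on $\ker M_F$, and therefore equals $\sum_{e\in F}(Mn)_e\xi_{e,F}$ for some $\xi_{e,F}\in\Pi_F$. Put $\xi_e=\sum_{F\ni e}\xi_{e,F}\in H_e$. Replace $\eta_e$ by the sequence with the same first term and with differences $\xi_e$. This does not change any $\eta(n)$.

\emph{Step 5: the primitive.} Let $U\in\UU$ lie in $e$. Divide $U$ into sixteen equal \emph{parts}, and let $U^\circ$ be its middle half. Since $\Delta\eta_e\in H_e$ and $\sum_k2^{-k}<\infty$, there is $k(U)$ such that
\[
\pm(\eta_{e,k}-\eta_{e,k(U)})\sq a_{U'}\quad\text{for all $k\ge k(U)$ and all parts $U'$ of $U$.}
\]
Choose $b_U>0$ with $2b_U\le a_{U'}$ for all parts $U'$. Put $\zeta_U=\gamma_{U^\circ}+\eta_{e,k(U)}$. Let $y_U^\pm$ be the sum of $b_U$ and a representative of $\pm\zeta_U$. Then $y_U$ is a cut.

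Inequality \eqref{eprim} holds for $D=0$ by the choice of $p$. Let $D\ne0$ and put $D^\circ=\sum_U D_U[U^\circ]$. Let $U^1,\dots,U^4$ be the parts of the left quarter of $U$ if $D_U>0$, and of the right quarter if $D_U<0$. Put $R_i=\sum_U|D_U|a_{U^i}$. Then
\[
\Lambda(n,D^\circ)+R_1+R_2+R_3+R_4\le\Lambda(n,D).
\]
For large $k$, the choice of $k(U)$, then \eqref{eeta}, and then \eqref{ec} give
\begin{align*}
p(n)+\sum_UD_U\zeta_U&\sq p(n)+\sum_UD_U\gamma_{U^\circ}+\eta(n)_k+R_1\\
&\sq p(n)+\sum_UD_U\gamma_{U^\circ}+c(n)_k+R_1+R_2\\
&\sq\Lambda(n,D^\circ)+R_1+R_2+R_3.
\end{align*}
Adding $\sum_U|D_U|b_U>0$ to the last line turns $\sq$ into $\le$ for the chosen representatives. Since $2\sum_U|D_U|b_U\le R_4$, this proves \eqref{eprim}.
\end{proof}

\section{Obstructions}

We now construct morphisms which do not lift.

\begin{NN}\label{Nconv}
Let $Q$ be an infinite-dimensional UHF algebra. Then $\Cs(Q)=K_0(Q)\sqcup(\R\cup\{\infty\})$. It is ordered by the trace, with each compact element placed just above the non-compact element of the same trace. If $X$ is a compact subset of the plane, then $\dim X\le2$ and $\check H^2(X)=0$. So $\Cs(C(X,Q))$ is the semigroup of lower semicontinuous functions $X\to\Cs(Q)$, by \cite[Section 3]{APS}. Thus a morphism $\Cs(C)\to\Cs(C(X,Q))$ is the same as a family of morphisms $\lambda_z:\Cs(C)\to\Cs(Q)$ which is \emph{continuous}, in the sense that each function $z\mapsto\lambda_z(x)$ is lower semicontinuous.

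Let $\pi_0,\pi_1:C\to Q\otimes\K$ be injective homomorphisms which agree on $K_0(C)$. By (F3) they send non-compact elements to non-compact elements. For $s\in[0,1]$ put $\lambda_s(x)=\Cs(\pi_0)(x)$ if $x$ is compact. Otherwise put
\[
\lambda_s(x)=(1-s)\Cs(\pi_0)(x)+s\Cs(\pi_1)(x)\in\R\cup\{\infty\},
\]
where $0\cdot\infty=0$. This map is additive and preserves order and suprema; note that a compact element below a non-compact one has strictly smaller trace under both $\pi_i$. So $\lambda_s$ is a morphism, by (F1). It depends continuously on $s$ and $\pi_0$. We call $(\lambda_s)$ the \emph{segment} from $\pi_0$ to $\pi_1$.
\end{NN}

\begin{NN}\label{Nflow}
Let $J_U$ be the ideal of $C$ supported on $U\in\UU$, so that $K_1(J_U)=\Z$. Let $g=(n,D)$ be supported in a finite family of intervals with disjoint closures, and let $J$ be the sum of their ideals. Then $\hat g$ defines a class in $K_0(C/J)$ whose image under the exponential map is $D$, for a suitable sign convention.

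Let $\phi_z:C\to Q\otimes\K$, $z\in[z_0,z_1]$, be a continuous path whose endpoints vanish on $J$. Let $t_U\in K_1(C_0((z_0,z_1),Q))=K_0(Q)$ be the image of the generator of $K_1(J_U)$. By naturality of the exponential map,
\begin{equation}\label{eflow}
\Cs(\phi_{z_1})(\hat g)-\Cs(\phi_{z_0})(\hat g)=\sum_UD_Ut_U.
\end{equation}

Fix open intervals $O_U\supset\overline U$. Then $\chi_U\ll\chi_{O_U}$, and there are $x'\ll\hat g\ll x''$ with $x''\le x'+\sum_U|D_U|\chi_{O_U}$. So every sufficiently good approximate lift $(\phi_z)$ of a family $(\lambda_z)$ has two properties. If $\lambda_z(\chi_{O_U})=0$, then $\phi_z(J_U)=0$. If this holds for all $U\in\supp D$, then $\Cs(\phi_z)(\hat g)=\lambda_z(\hat g)$.
\end{NN}

\begin{prop}\label{Ptors}
If some $K_1(C_F)$ has torsion, then there are a UHF algebra $Q$ and a morphism $\Cs(C)\to\Cs(C([0,1],Q))$ which does not lift approximately.
\end{prop}

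\begin{proof}
The cokernel of the transpose $M_F^T$ also has torsion. Choose $\nu\in\Z^V$ of prime order modulo $M_F^T\Z^F$. Let $q$ be a different prime and $Q=M_{q^\infty}$. Then $\nu$ is orthogonal to $\ker M_F$, and $\nu\notin M_F^T\,\Z[1/q]^F$.

Choose faithful representations $\sigma_0,\sigma_1:F_1\to1_Q\otimes\K$ such that the multiplicity vector of $\sigma_1$ minus that of $\sigma_0$ is $\nu$. Choose $h\in Q_+$ with spectrum $[0,1]$. On $C_F$ put
\[
\pi_{i,t}(f,b)=\sigma_i(b)\oplus\bigoplus_{e\in F}f_e(th),\qquad t\in[0,1].
\]
The maps $\pi_{0,1}$ and $\pi_{1,1}$ are injective and agree on $K_0(C_F)$. Follow $\pi_{0,t}$ from $t=0$ to $t=1$, then the segment to $\pi_{1,1}$, and then $\pi_{1,t}$ back to $t=0$. Composing with $C\to C_F$ gives a continuous family $(\lambda_z)_{z\in[0,1]}$ whose endpoints factor through $F_1$.

Suppose that it lifts approximately. Fix an interval $U_e$ in each edge. Apply \ref{Nflow} to $g=(n,\sum_e(Mn)_e[U_e])$, for $n$ in a basis of $\Z^V$. We have $t_{U_e}=0$ for $e\notin F$, so
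\[
\langle\nu,n\rangle=\sum_{e\in F}(Mn)_et_{U_e},\qquad t_{U_e}\in\Z[1/q].
\]
This contradicts $\nu\notin M_F^T\,\Z[1/q]^F$.
\end{proof}

\begin{prop}\label{Pinf}
Suppose that $K_1(C)$ is infinite, and let $Q=M_{2^\infty}$.

{\rm(1)} If $X$ is the closed disc, some morphism $\Cs(C)\to\Cs(C(X,Q))$ does not lift approximately.

{\rm(2)} If $X=\{0\}\cup\bigcup_{k\ge1}\frac1k\T$, some morphism $\Cs(C)\to\Cs(C(X,Q))$ does not lift exactly.
\end{prop}

\begin{proof}
Choose $\mu\in\Z^E$ with $M^T\mu=0$ and with $\mu_{e_0}>0$ for some edge $e_0$. For a positive contraction $x\in Q$ put
\[
\sigma_x(f,b)=\bigoplus_{\mu_e>0}f_e(x)^{\oplus\mu_e}\oplus\bigoplus_{\mu_e<0}f_e(1-x)^{\oplus|\mu_e|}.
\]
Since $M^T\mu=0$, the maps $\sigma_0$ and $\sigma_1$ are equivalent. Let $q_{k,j}$, $0\le j<2^k$, be the minimal diagonal projections of $M_{2^k}\subset Q$ in lexicographic order. For $s\in[0,1]$ put $x_{k,s}=\sum_j2^{-k}(j+s)q_{k,j}$. Then $\ell_k(s)=\Cs(\sigma_{x_{k,s}})$ is a continuous loop. As $k\to\infty$, the elements $x_{k,s}$ converge, uniformly in $s$, to an element $h$ with spectrum $[0,1]$.

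Let $u\in K_1(C)$ be the class of the edge $e_0$. We claim that every sufficiently good approximate lift $C\to C(\T,Q)\otimes\K$ of $\ell_k$ sends $u$ to a nonzero class. In $e_0$ take
\[
U=2^{-k}(\tfrac28,\tfrac38),\quad O_U=2^{-k}(\tfrac18,\tfrac48),\quad U'=2^{-k}(\tfrac58,\tfrac68),\quad O_{U'}=2^{-k}(\tfrac48,\tfrac78).
\]
By \ref{Nflow}, the lift vanishes on $J_U$ for $s\notin(\frac18,\frac12)$, and on $J_{U'}$ for $s\in[\frac18,\frac12]$. Apply \eqref{eflow} on $[\frac18,\frac12]$ to $g=(0,[U]-[U'])$. It gives $t_U=2^{-k}\mu_{e_0}\ne0$, and $t_U$ is the image of $u$ in $K_1(C(\T,Q))$. This proves the claim. The argument is unchanged if we add to $\ell_k$ a constant morphism which factors through $F_1$.

(1) Put $\theta_t(f,b)=b\oplus f(th)$. The loop $\ell_0+\Cs(\theta_0)$ is homotopic to $\ell_0+\Cs(\theta_1)$. The latter is induced by injective homomorphisms which agree on $K_0(C)$, so it contracts along segments. Hence $\ell_0+\Cs(\theta_0)$ extends to a continuous family on the disc $X$. Since $K_1(C(X,Q))=\{0\}$, the claim shows that this family does not lift approximately.

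(2) Take $\ell_k$ on $\frac1k\T$ and $\Cs(\sigma_h)$ at $0$. This family is continuous. An exact lift would send a unitary representing $u$ to a unitary which is nearly constant on $\frac1k\T$ for large $k$. This contradicts the claim.
\end{proof}

\begin{exm}\label{Einf}
Let $\mathcal T$ be the Toeplitz algebra, generated by the shift $s$, and let
\[
A=\{f\in C([0,1],\mathcal T):\ f(t)-f(1)\in\K\text{ for all }t,\ f(0)=sf(1)s^*\}.
\]
Put $b(t)=ss^*+t(1-ss^*)$ and $x=sb^{1/2}$. Both lie in $A$, and $x^*x=b$, $bx=x$. So $b\precsim(b-1/2)_+$, and $[b]$ is compact. It defines a morphism $\Cs(\C)\to\Cs(A)$.

An approximate lift would give a projection in $A\otimes\K$ whose symbol has class $[1]\in K_0(C(\T))$. But the exponential map sends $[1]$ to $\pm[e^{2\pi ib}]$, the image of a generator of $K_1(C_0((0,1),\K))$. This class is nonzero in $K_1$ of the kernel of the symbol map, since that kernel is the mapping torus of $\mathrm{Ad}\,s$ on $\K$, and $\mathrm{Ad}\,s$ is the identity on $K_0(\K)$. So the morphism does not lift approximately.
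\end{exm}

\section{Existence}

\begin{thm}\label{Tmain}
Let $C$ be a one-dimensional NCCW complex, let $A$ be a \CA, and let $\lambda:\Cs(C)\to\Cs(A)$ be a morphism. Let $a\in(A\otimes\K)_+$ be any element with $\lambda([e_C])\le[a]$.

{\rm(1)} Suppose that $K_1(C)=\{0\}$ and that $A$ is stably finite. Then there are homomorphisms $\phi_k:C\to M_{m_k}(A)$ with $\lim_k\Cs(\phi_k)=\lambda$.

{\rm(2)} Suppose that every subcomplex of $C$ has torsion free $K_1$-group and that $A$ has stable rank one. Then there are homomorphisms $\phi_k:C\to\Her(a)$ with $\lim_k\Cs(\phi_k)=\lambda$.

{\rm(3)} Suppose that $A$ is separable, simple and of stable rank one. Then there is a homomorphism $\phi:C\to\Her(a)$ with $\Cs(\phi)=\lambda$.
\end{thm}

\begin{proof}
(1) Regard $\lambda$ as a map into $\Cs(\tilde A)$. Since $M$ is onto, there are $n^e\in\Z^V$ with $Mn^e=\mathbf 1_e$. Put
\[
y_U^\pm=\Lambda\big(\pm(n^e,[U])\big)\ \text{ for $U$ in $e$},\qquad p(n)=\Lambda\Big(n-\sum_e(Mn)_en^e,\,0\Big).
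\]
By \eqref{eLam}, $w(y_U)=a_U$, and \eqref{eprim} holds with equality. The homomorphisms $\phi:C\to M_m(\tilde A)$ given by Proposition \ref{Papp} satisfy $[\phi(e_C)]\le\lambda([e_C])$, and the right side has rank zero. So they take values in $M_m(A)$. Apply Lemma \ref{Lone}.

In (2) and (3) we replace $A$ by $A\otimes\K$, so that $a\in A$.

(2) By Lemma \ref{Lcorner}, $\tilde A$ is a corner of a unital algebra $B$ of stable rank one with $K_1(B)=\{0\}$. The map $\Cu(\tilde A)\to\Cu(B)$ is an order embedding, and hence so is $\Cs(A)\to\Cs(B)$, by (F4). By Theorem \ref{Tfree}, Proposition \ref{Papp} applies in $B$. It gives homomorphisms $\phi$ with $\Cs(\phi)(x_i')\le\lambda(x_i)$ and $[\phi(e_C)]\le[a]$. By (F4) and (F5) we can move them into $\Her(a)\subset A$ without changing $\Cs(\phi)$. The inequalities then hold in $\Cs(A)$, and Lemma \ref{Lone} applies.

(3) By Theorem \ref{Tsimple} and Proposition \ref{Pexact}, $\lambda=\Cs(\phi)$ for some $\phi:C\to M_m(\tilde A)$. Move $\phi$ into $\Her(a)$ as in (2).
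\end{proof}

\begin{thm}\label{Tsharp}
Let $C$ be a one-dimensional NCCW complex.

{\rm(1)} The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $K_1(C)=\{0\}$.
\item[\rm(b)] For every stably finite $A$, every morphism $\Cs(C)\to\Cs(A)$ lifts approximately.
\item[\rm(c)] For every separable $A$ of stable rank one, every morphism $\Cs(C)\to\Cs(A)$ lifts exactly.
\end{enumerate}

{\rm(2)} The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every subcomplex of $C$ has torsion free $K_1$-group.
\item[\rm(b)] For every $A$ of stable rank one, every morphism $\Cs(C)\to\Cs(A)$ lifts approximately.
\end{enumerate}
\end{thm}

\begin{proof}
The algebras $C(X,Q)$ are stably finite, and have stable rank one when $\dim X\le1$. So (2) follows from Theorem \ref{Tmain}(2) and Proposition \ref{Ptors}.

In (1), (a) implies (b) by Theorem \ref{Tmain}(1), and (a) implies (c) by \cite[Theorem 1.0.1]{Ro}. If $K_1(C)$ has torsion, then (b) and (c) fail by Proposition \ref{Ptors}. If it is nonzero and torsion free, they fail by Proposition \ref{Pinf}.
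\end{proof}

\begin{cor}
Let $X$ be a finite graph and let $A$ be a unital \CA\ of stable rank one. Every morphism $\lambda:\Cu(C(X))\to\Cu(A)$ with $\lambda([1])=[1]$ is a limit of morphisms induced by unital homomorphisms $C(X)\to A$. If $A$ is separable and simple, then $\lambda$ is induced by one such homomorphism.
\end{cor}

\begin{proof}
Extend $\lambda$ to $\Cs$ by subtracting multiples of $[1]$. The $K_1$-group of a finite graph is free, so parts (2) and (3) of Theorem \ref{Tmain} apply with $a=1$. Since $[1]$ is compact and $A$ is finite, the approximating homomorphisms are eventually unital, and the exact lift is unital.
\end{proof}

\end{document}
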